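# Base matrices of all heights, chains below the splitting number, and completely separable mad families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in ZFC which cardinals are heights of base matrices, and of strict base matrices, for $\mathcal P(\omega)/\mathrm{fin}$. In particular, every regular cardinal between $\mathfrak h$ and $\mathfrak c$ is the height of a base matrix, which answers a question of Brendle. We prove that every ordinal below $\mathfrak s$ embeds into $\mathcal P(\omega)/\mathrm{fin}$, which refutes a conjecture of Brendle, and that $\mathfrak b<\mathfrak s$ implies $\operatorname{cf}\mathfrak s\in\{\mathfrak b,\mathfrak s\}$. We then use long chains to settle new cases of the Erdős–Shelah problem on completely separable mad families, in the region $\mathfrak a<\mathfrak s$ and without any pcf hypothesis.

## 1. Introduction

We use the cardinal characteristics $\mathfrak h,\mathfrak b,\mathfrak s,\mathfrak a,\mathfrak d$ as in [3]. Recall that $\mathfrak h$ and $\mathfrak b$ are regular and uncountable, that $\mathfrak b\le\mathfrak a$, and that $\operatorname{cf}\mathfrak s>\omega$.

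We say that $X$ *meets* $Y$ if $X\cap Y$ is infinite, and write $X\perp Y$ otherwise. We write $X\subsetneq^*Y$ if $X\subseteq^*Y$ and $Y\setminus X$ is infinite. A *chain* is a $\subseteq^*$-decreasing sequence of subsets of $\omega$ indexed by an ordinal. It is *strict* if its terms are infinite and it is $\subsetneq^*$-decreasing. Put
$$\ell=\text{the least ordinal that is not the length of a strict chain.}$$

Mad families are infinite. A *refining matrix* (or distributivity matrix) of height $\vartheta$ is a sequence $\langle\mathcal A_\gamma:\gamma<\vartheta\rangle$ of mad families, each refining the earlier ones, with no common mad refinement. It is a *base matrix* if every infinite set almost contains a member of some $\mathcal A_\gamma$. It is *strict* if for all $\gamma<\delta$ and $A\in\mathcal A_\delta$ there is $B\in\mathcal A_\gamma$ with $A\subsetneq^*B$.

### Heights of matrices

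Balcar, Pelant and Simon [2] proved that there is a base matrix of height $\mathfrak h$. Fischer, Koelbing and Wohofsky [10] forced a refining matrix of regular height above $\mathfrak h$. They also showed that base matrices of such heights must have non-cofinal maximal branches [11].

The best previous existence theorem is Brendle's [6]. A regular $\vartheta\le\mathfrak c$ is the height of a base matrix if either

- (A) there is no strict chain of length $\vartheta$, or
- (B) $\mathfrak s\le\vartheta$.

He also treated strict matrices when $\mathfrak c\le\aleph_2$ and in the Cohen and random models. He asked whether a regular cardinal between $\mathfrak h$ and $\mathfrak c$ can consistently fail to be a height, and he conjectured that (A) is consistent with the failure of (B). We settle both problems in ZFC.

**Theorem A.** *Let $\vartheta$ be an infinite cardinal.*

1. *There is a base matrix of height $\vartheta$ if and only if $\mathfrak h\le\operatorname{cf}\vartheta\le\mathfrak c$.*
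2. *There is a strict base matrix of height $\vartheta$ if and only if $\mathfrak h\le\operatorname{cf}\vartheta\le\mathfrak c$ and $\vartheta\le\ell$.*

*Both statements also hold with "refining" in place of "base".*

**Theorem B.**

1. *$\mathfrak s\le\ell$. That is, there are strict chains of every length below $\mathfrak s$, so (A) implies (B).*
2. *If $\mathfrak b<\mathfrak s$, then $\mathfrak s$ is regular or $\operatorname{cf}\mathfrak s=\mathfrak b$.*

In particular, every regular cardinal in $[\mathfrak h,\mathfrak s]$ is the height of a strict base matrix. Part 2 complements the theorem of Dow and Shelah [8] that $\mathfrak s$ can be singular.

### The Erdős–Shelah problem

A principal use of base matrices is the construction of almost disjoint refinements. For an almost disjoint family $\mathcal A$, let $\mathcal I(\mathcal A)$ be the ideal generated by $\mathcal A$ and the finite sets. A mad family $\mathcal A$ is *completely separable* if every set outside $\mathcal I(\mathcal A)$ contains a member of $\mathcal A$. Erdős and Shelah [9] asked in 1972 whether such a family exists in ZFC. Consider the stronger statement

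> **(R)** Every mad family has a completely separable mad refinement.

It implies a positive answer to Hechler's question whether every nowhere dense subset of $\omega^*$ is a $\mathfrak c$-set; see [17].

Balcar, Dočkálková and Simon obtained completely separable mad families from each of $\mathfrak s=\aleph_1$, $\mathfrak b=\mathfrak d$ and $\mathfrak d\le\mathfrak a$ [1, 17]. The best known results are due to Shelah [16] and to Mildenberger, Raghavan and Steprāns [15]. Such families exist if $\mathfrak s\le\mathfrak a$. They also exist if $\mathfrak a<\mathfrak s$ and a pcf-type guessing principle holds, as it does when $\mathfrak c<\aleph_\omega$. See [12] for a survey.

We give sufficient conditions of a different kind. Call $R\subseteq\omega^\omega$ *2-dominating* if for every $h\in\omega^\omega$ there are $g,g'\in R$ with $h\le^*\max(g,g')$.

**Theorem C.** *Each of the following implies* (R).

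- (a) *There is an unbounded $\le^*$-increasing sequence in $\omega^\omega$ whose length has cofinality greater than $\mathfrak b$.*
- (b) *$\omega^\omega$ is the union of fewer than $\operatorname{cf}\mathfrak s$ sets, none of which is 2-dominating.*
- (c) *$\operatorname{cf}(\omega^\omega/\mathcal U)<\operatorname{cf}\mathfrak s$ for some nonprincipal ultrafilter $\mathcal U$.*

*Moreover, under* (R) *the base matrices in Theorem A(1) can be chosen with all levels completely separable.*

Condition (b) is a feature of the matrix iterations of [5, 7], the standard way of making $\mathfrak s$ much larger than $\mathfrak b$. Section 5 describes a model in which Theorem C applies, although $\mathfrak a<\mathfrak s$ and Shelah's guessing principle fails. We do not settle the Erdős–Shelah problem in full.

## 2. Heights of base matrices

**Lemma 1.** *$\ell$ is a regular cardinal greater than $\mathfrak b$.*

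*Proof.* If $\langle f_j:j<\mathfrak b\rangle$ is $<^*$-increasing, the sets $\{(n,m):m\ge f_j(n)\}$ form a strict chain on $\omega\times\omega$. So $\ell>\mathfrak b$.

Given a strict chain on the even numbers, add the odd numbers to each term and append the set of odd numbers. This shows that $\ell$ is a limit ordinal.

Suppose that $\kappa=\operatorname{cf}\ell<\ell$. Take a strict chain $\langle X_i:i<\kappa\rangle$ and ordinals $\alpha_i<\ell$ cofinal in $\ell$. For each $i$, take a strict chain $\langle Y^i_\beta:\beta<\alpha_i\rangle$ inside $X_i\setminus X_{i+1}$. The sets $X_{i+1}\cup Y^i_\beta$, ordered lexicographically, form a strict chain of length at least $\ell$. This is a contradiction. ∎

### Proof of Theorem A

**Necessity.** Let $\langle\mathcal A_\gamma:\gamma<\vartheta\rangle$ be a refining matrix. A cofinal subsequence has no common refinement, so $\operatorname{cf}\vartheta\ge\mathfrak h$.

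The sets $\{X\in[\omega]^\omega:\exists A\in\mathcal A_\gamma\ (X\subseteq^*A)\}$ decrease with $\gamma$. If $\operatorname{cf}\vartheta>\mathfrak c$, they are eventually constant, so some level refines all the others. Hence $\operatorname{cf}\vartheta\le\mathfrak c$.

In a strict matrix, a member of $\mathcal A_\gamma$ and its predecessors form a strict chain of length $\gamma+1$. So in that case $\vartheta\le\ell$.

**Construction.** Assume $\mathfrak h\le\operatorname{cf}\vartheta\le\mathfrak c$. Fix a base matrix $\langle\mathcal T_\xi:\xi<\mathfrak h\rangle$, by [2]. We build a tree of height $\vartheta$ in only $\mathfrak h$ stages.

At stage $\xi<\mathfrak h$ we choose a mad family $\mathcal M_\xi$. For each $M\in\mathcal M_\xi$ we choose a chain $\langle B^M_\alpha:\alpha<\lambda_M\rangle$ of infinite sets, with $B^M_0=M$ and $0<\lambda_M<\vartheta$. We require:

1. $\mathcal M_\xi$ refines $\mathcal T_\xi$. If $N\in\mathcal M_\xi$ and $B$ is a term of a chain from an earlier stage, then $N\subsetneq^*B$ or $N\perp B$.
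2. Every member of $\mathcal M_\xi$ almost contains $\mathfrak c$ members of $\mathcal M_{\xi+1}$.
3. If $X$ almost contains $\mathfrak c$ members $M$ of $\mathcal M_\xi$, then their lengths $\lambda_M$ are cofinal in $\vartheta$.

To obtain (1), fix $\eta<\xi$. The infinite sets $N$ such that $N\subsetneq^*B$ or $N\perp B$ for every term $B$ from stage $\eta$ form an open family. This family is dense, as follows. Given an infinite $X$, shrink it into some $M\in\mathcal M_\eta$. If there is a least $\alpha$ with $X\not\subseteq^*B^M_\alpha$, replace $X$ by $X\setminus B^M_\alpha$. Finally, pass to an infinite subset that is coinfinite in $X$.

Fewer than $\mathfrak h$ open dense families have dense intersection, so (1) can be met. For (2), also make $\mathcal M_{\xi+1}$ refine a mad family that has $\mathfrak c$ members below each member of $\mathcal M_\xi$.

For (3), fix a cofinal $E\subseteq\vartheta$ of size at most $\mathfrak c$. List, in order type at most $\mathfrak c$, all pairs $(X,\gamma)$ with $X$ as in (3) and $\gamma\in E$. Choose distinct members $M\subseteq^*X$ of $\mathcal M_\xi$ for these pairs, and put $\lambda_M=\gamma+1$. Give the remaining members length $1$.

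For part 1 of the theorem, use the constant chains $B^M_\alpha=M$. For part 2, use strict chains, which exist because $\lambda_M<\vartheta\le\ell$.

**The tree.** By (1), each chosen $M$ belongs to exactly one stage. A *node* is a pair $(M,\alpha)$ with $\alpha<\lambda_M$, and its *value* is $B^M_\alpha$. Put $(M,\alpha)\prec(N,\beta)$ if either

- $M=N$ and $\alpha<\beta$, or
- $M$ is from an earlier stage than $N$, and $N\subseteq^*B^M_\alpha$.

This is a strict partial order. Values decrease along it, and they decrease strictly when the chains are strict. By (1), incomparable nodes have almost disjoint values.

The predecessors of a node of stage $\xi$ are therefore pairwise comparable. At each stage $\eta\le\xi$ they all belong to one chain. They are ordered first by stage and then by second coordinate, so they are well-ordered. They form a union of fewer than $\mathfrak h\le\operatorname{cf}\vartheta$ sets, each of size less than $\vartheta$. Thus the nodes form a tree in which every node has height less than $\vartheta$.

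Let $X$ be infinite and $\gamma<\vartheta$. Then $X$ almost contains a member of some $\mathcal T_\xi$, and hence a member of $\mathcal M_\xi$. By (2) and (3), it almost contains some $N\in\mathcal M_{\xi+1}$ with $\lambda_N>\gamma$. Considering the node $(N,\gamma)$, we see that
$$X\text{ almost contains the value of a node of height at least }\gamma.\tag{$*$}$$

Let $\mathcal A_\gamma$ be the set of values of the nodes of height $\gamma$. It is almost disjoint, and it is maximal by $(*)$. These families refine one another, and they are infinite because $\mathcal A_0=\mathcal M_0$. Their union is dense, again by $(*)$.

Finally, suppose that $A$ belongs to a common refinement. By density, there are $\gamma$ and $B\in\mathcal A_\gamma$ with $B\subsetneq^*A$. Then no member of $\mathcal A_\gamma$ almost contains $A$, a contradiction.

So $\langle\mathcal A_\gamma:\gamma<\vartheta\rangle$ is a base matrix, and it is strict when the chains are strict. ∎

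## 3. Chains below the splitting number

Suppose $f\in\omega^\omega$ is strictly increasing and $f(n)>n$ for all $n$. Put $n^f_0=0$ and $n^f_{k+1}=f(n^f_k)$. Let $\pi_f$ be the finite-to-one map with value $k$ on $[n^f_k,n^f_{k+1})$.

Fix an unbounded $<^*$-increasing sequence $\langle f_j:j<\mathfrak b\rangle$ of such functions, and write $\pi_j=\pi_{f_j}$. For infinite $X$, let
$$e_X(n)=\min\{x\in X:x\ge n\}.$$

The idea of this section is that finite-to-one images of sufficiently unsplit sets must cohere. It is related to the theorem of Blass and Mildenberger [4] that ultrafilters whose ultrapowers have cofinality below $\mathfrak s$ are nearly coherent. The first lemma is standard.

**Lemma 2.** *For every $g\in\omega^\omega$ and all sufficiently large $j<\mathfrak b$, the set*
$$W_j(g)=\{k:g(n^{f_j}_k)<n^{f_j}_{k+1}\}$$
*is infinite. Consequently, if $X$ and $Y$ are infinite, then $\pi_j[X]$ meets $\pi_j[Y]$ for all sufficiently large $j$.*

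*Proof.* We may enlarge $g$ and assume that it is increasing. Suppose $W_j(g)$ is finite, and write $n_k=n^{f_j}_k$. For large $k$ and $n\in[n_k,n_{k+1})$,
$$f_j(n)<n_{k+2}\le g(n_{k+1})\le g(g(n_k))\le g(g(n)).$$
So $f_j\le^*g\circ g$, which fails for all sufficiently large $j$.

For the last assertion, take $g=\max(e_X,e_Y)$. Then $W_j(g)\subseteq\pi_j[X]\cap\pi_j[Y]$. ∎

**Lemma 3.** *Let $\Pi$ be a set of fewer than $\mathfrak s$ finite-to-one maps $\omega\to\omega$. There are infinite sets $C_\alpha$, for $\alpha<\mathfrak s$, such that for every $\pi\in\Pi$:*

- (i) *If $\alpha<\beta$ and $\pi[C_\beta]$ meets $\pi[C_\alpha]$, then $\pi[C_\beta]\subsetneq^*\pi[C_\alpha]$.*
- (ii) *No infinite set is almost contained in $\pi[C_\alpha]$ for cofinally many $\alpha<\mathfrak s$.*
- (iii) *For each $\alpha$, all but finitely many elements of $\pi[C_\alpha]$ have the same parity.*

*Proof.* Fix a splitting family $\{S_\alpha:\alpha<\mathfrak s\}$. Recursively choose $C_\beta$ so that, for all $\pi\in\Pi$, the set $\pi[C_\beta]$ is split by none of the following:

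- the set of even numbers;
- the sets $S_\alpha$ and $\pi[C_\alpha]$, for $\alpha<\beta$;
- the set consisting of every second element of $\pi[C_\alpha]$, for $\alpha<\beta$.

It suffices that $C_\beta$ be unsplit by the corresponding $\pi$-preimages. There are fewer than $\mathfrak s$ of these, so the choice is possible.

Clauses (i) and (iii) are immediate. A counterexample to (ii) would be split by no $S_\alpha$. ∎

### Proof of Theorem B

If $\mathfrak s\le\mathfrak b$, part 1 follows from Lemma 1. So assume $\mathfrak b<\mathfrak s$, and apply Lemma 3 to $\Pi=\{\pi_j:j<\mathfrak b\}$.

**Part 1.** Suppose that $\ell<\mathfrak s$, so that $C_\ell$ is defined. By Lemma 2 and (i), for each $\alpha<\ell$ there is $j<\mathfrak b$ with
$$\pi_j[C_\ell]\subseteq^*\pi_j[C_\alpha].$$
Since $\ell$ is regular and greater than $\mathfrak b$, a single $j$ works for all $\alpha$ in a set $Z\subseteq\ell$ of size $\ell$. The sets $\pi_j[C_\alpha]$, for $\alpha\in Z$, all almost contain $\pi_j[C_\ell]$, so any two of them meet. By (i), they form a strict chain of length $\ell$. This is a contradiction.

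**Part 2.** Suppose that $\kappa=\operatorname{cf}\mathfrak s<\mathfrak s$ and $\kappa\ne\mathfrak b$. Fix a cofinal $Z\subseteq\mathfrak s$ of order type $\kappa$. Choose an infinite $Y$ that is split by none of the sets
$$\pi_j^{-1}[\pi_j[C_\alpha]]\qquad(j<\mathfrak b,\ \alpha\in Z).$$
By Lemma 2, for each $\alpha\in Z$ there is $j_\alpha<\mathfrak b$ such that $\pi_j[Y]\subseteq^*\pi_j[C_\alpha]$ for all $j\ge j_\alpha$.

Since $\kappa$ and $\mathfrak b$ are distinct regular cardinals, some $j<\mathfrak b$ satisfies $j\ge j_\alpha$ for cofinally many $\alpha\in Z$. Then $\pi_j[Y]$ contradicts (ii). ∎

The same construction produces unbounded sequences of large cofinality.

**Proposition 4.** *In Theorem C,* (c) *implies* (b), *and* (b) *implies* (a).

*Proof.* If $\{h_i:i<\nu\}$ is cofinal modulo $\mathcal U$, the sets $\{g:g<_{\mathcal U}h_i\}$ cover $\omega^\omega$, and none is 2-dominating. So (c) implies (b).

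Assume (b). Write $\omega^\omega=\bigcup_{i<\nu}R_i$ with $\nu<\operatorname{cf}\mathfrak s$, and let $h_i$ witness that $R_i$ is not 2-dominating. We may take $h_i$ strictly increasing with $h_i(n)>n$. No member of $R_i$ dominates $h_i$, so $\{h_i:i<\nu\}$ is unbounded. Therefore
$$\mathfrak b\le\nu<\operatorname{cf}\mathfrak s.$$

Apply Lemma 3 to $\Pi=\{\pi_j:j<\mathfrak b\}\cup\{\pi_{h_i}:i<\nu\}$. There are $i<\nu$ and a cofinal $Z\subseteq\mathfrak s$ such that $e_{C_\alpha}\in R_i$ for all $\alpha\in Z$. Put $\pi=\pi_{h_i}$. By (iii), we may shrink $Z$ so that the sets $\pi[C_\alpha]$, for $\alpha\in Z$, all have the same eventual parity.

Let $\alpha,\beta\in Z$. For infinitely many $n$, the interval $[n,h_i(n))$ contains points $x\in C_\alpha$ and $y\in C_\beta$. On such an interval $\pi$ takes at most two values, and they are consecutive. For large $n$, parity therefore gives $\pi(x)=\pi(y)$. So $\pi[C_\alpha]$ meets $\pi[C_\beta]$. By (i), $\langle\pi[C_\alpha]:\alpha\in Z\rangle$ is a chain.

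For $\alpha\in Z$, let $g_\alpha(n)$ be the largest element of the first fibre of $\pi$ that lies entirely above $n$ and contains a point of $C_\alpha$. Then $\langle g_\alpha:\alpha\in Z\rangle$ is $\le^*$-increasing, and $g_\alpha\ge e_{C_\alpha}$.

Suppose $g$ bounds this sequence. Take $j$ with $W_j(g)$ infinite. Then $W_j(g)\subseteq^*\pi_j[C_\alpha]$ for every $\alpha\in Z$, contrary to (ii). So the sequence is unbounded, and its length has cofinality $\operatorname{cf}\mathfrak s>\mathfrak b$. ∎

## 4. Completely separable mad families

In this section almost disjoint families may be finite or empty. A set is *positive* for an ideal if it does not belong to that ideal. Every member of $\mathcal I(\mathcal A)$ meets only finitely many members of $\mathcal A$.

**Lemma 5** (Mathias [14]). *If $\mathcal A$ is almost disjoint and $X_0\supseteq X_1\supseteq\cdots$ are $\mathcal I(\mathcal A)$-positive, then there is a positive $Y\subseteq X_0$ with $Y\subseteq^*X_n$ for all $n$.*

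*Proof.* If some infinite pseudo-intersection meets no member of $\mathcal A$, use its intersection with $X_0$. Otherwise, recursively choose distinct $A_m\in\mathcal A$ and infinite pseudo-intersections $Y_m\subseteq A_m$. This is possible because the sets $X_n\setminus\bigcup_{k<m}A_k$ are infinite. Then $Y=\bigcup_m(Y_m\cap X_m)$ works. ∎

A family $\mathcal S$ is *$(\omega,\omega)$-splitting* if for every sequence $\langle X_n:n<\omega\rangle$ of infinite sets there is $S\in\mathcal S$ such that each of $S$ and $\omega\setminus S$ meets $X_n$ for infinitely many $n$.

The next proposition uses Shelah's tree method [16], in the form given in [15]. The new point is that an entire chain, of any length, can serve as a single level of the tree, at the cost of only countably many exceptional sets.

**Proposition 6.** *Let $\kappa\le\mathfrak a$ be a cardinal of uncountable cofinality. If some union of $\kappa$ chains is $(\omega,\omega)$-splitting, then* (R) *holds.*

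There is an $(\omega,\omega)$-splitting family of size $\mathfrak s$ [15]. So chains of length one recover the known case $\mathfrak s\le\mathfrak a$.

*Proof.* List the chains as $\langle T^j_\alpha:\alpha\le\mu_j\rangle$, for $j<\kappa$, after appending a last term $T^j_{\mu_j}=\varnothing$.

Let $\mathcal I$ be an ideal containing the finite sets. Say that a positive set $Y$ has *position $\alpha$ in chain $j$ modulo $\mathcal I$* if
$$Y\cap T^j_\alpha\in\mathcal I\qquad\text{and}\qquad Y\setminus T^j_\beta\in\mathcal I\ \text{ for all }\beta<\alpha.$$
We use three facts.

- **(P1)** A position is unique, and it is inherited by positive sets almost contained in $Y$.
- **(P2)** $Y$ has a position in chain $j$ if and only if no term of that chain cuts $Y$ into two positive sets. For the backward direction, take the least $\alpha$ with $Y\cap T^j_\alpha\in\mathcal I$.
- **(P3)** Every positive $Y$ has a positive subset with a position in chain $j$. Take the least $\alpha$ for which $Y\setminus T^j_\alpha$ is positive. This set has position $\alpha$.

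An *address* is a function $\sigma$ whose domain is an ordinal below $\kappa$, with $\sigma(j)\le\mu_j$. A set *has address $\sigma$ modulo $\mathcal I$* if it has position $\sigma(j)$ in chain $j$ for every $j\in\operatorname{dom}\sigma$.

Let $\mathcal B$ be the mad family to be refined. We treat the infinite subsets of $\omega$ in a recursion of length $\mathfrak c$, adding at most one set at each step. We maintain an almost disjoint family $\mathcal A$ refining $\mathcal B$, and an injective map $A\mapsto\sigma_A$ such that $A$ has address $\sigma_A$ modulo the finite sets.

At a given step, $|\mathcal A|<\mathfrak c$. Put $\mathcal I=\mathcal I(\mathcal A)$, and let $X$ be the set being treated. If $X\in\mathcal I$, do nothing. Otherwise we add a subset of $X$, as follows.

**Step 1: every positive $Y$ is cut into two positive sets by some $T^j_\alpha$.**

If $Y$ meets distinct $A_n\in\mathcal A$ for $n<\omega$, apply $(\omega,\omega)$-splitting to the sets $Y\cap A_n$. Otherwise $Y$ has an infinite subset that meets no member of $\mathcal A$. Apply $(\omega,\omega)$-splitting to the constant sequence with that value.

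By (P2), there is therefore a least $j(Y)<\kappa$ such that $Y$ has no position in chain $j(Y)$ modulo $\mathcal I$. Let $\tau(Y)$ be its address modulo $\mathcal I$ with domain $j(Y)$.

**Step 2: finding an unused address.**

Construct positive sets $X_s$, for $s\in2^{<\omega}$, starting from $X_\varnothing=X$. Given $X_s$, choose a term $T$ of chain $j(X_s)$ that cuts it into two positive sets. By (P3), choose positive sets
$$X_{s^\frown0}\subseteq X_s\cap T,\qquad X_{s^\frown1}\subseteq X_s\setminus T$$
that have positions in this chain. The addresses $\tau(X_{s^\frown0})$ and $\tau(X_{s^\frown1})$ properly extend $\tau(X_s)$, and they differ at $j(X_s)$.

For $r\in2^\omega$, put $\tau_r=\bigcup_n\tau(X_{r\restriction n})$. These are addresses because $\operatorname{cf}\kappa>\omega$, and they are pairwise incompatible. As $|\mathcal A|<\mathfrak c$, we can fix $r$ such that no $\sigma_A$ extends or equals $\tau=\tau_r$.

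By Lemma 5, choose a positive $Y\subseteq X$ almost contained in every $X_{r\restriction n}$. By (P1), $Y$ has address $\tau$ modulo $\mathcal I$.

**Step 3: $Y$ meets fewer than $\mathfrak a$ members of $\mathcal A$.**

By injectivity, at most $|\operatorname{dom}\tau|$ members $A$ satisfy $\sigma_A\subsetneq\tau$. For every other member there is $j\in\operatorname{dom}\sigma_A\cap\operatorname{dom}\tau$ with $\sigma_A(j)\ne\tau(j)$. Fix $j$, put $\alpha=\tau(j)$, and consider the members $A$ that meet $Y$ and have $\sigma_A(j)\ne\alpha$.

If $\sigma_A(j)>\alpha$, then $A\subseteq^*T^j_\alpha$. So $A$ meets $Y\cap T^j_\alpha$, which belongs to $\mathcal I$. There are finitely many such $A$.

If $\sigma_A(j)=\beta<\alpha$, then $A\perp T^j_\beta$. So $A$ belongs to
$$F_\beta=\{A'\in\mathcal A:A'\text{ meets }Y\setminus T^j_\beta\}.$$
Each $F_\beta$ is finite, since $Y\setminus T^j_\beta\in\mathcal I$. Moreover, the sets $F_\beta$ increase with $\beta$. An increasing union of finite sets is countable, whatever its length, so $\bigcup_{\beta<\alpha}F_\beta$ is countable.

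Altogether, $Y$ meets at most $|\operatorname{dom}\tau|+\aleph_0<\kappa\le\mathfrak a$ members of $\mathcal A$.

**Step 4: adding the new set.**

The infinite sets $A\cap Y$, for $A\in\mathcal A$, form an almost disjoint family on $Y$ of size less than $\mathfrak a$. No finite subfamily almost covers $Y$, because $Y$ is positive. So some infinite $A^*\subseteq Y$ meets no member of $\mathcal A$. Shrink $A^*$ into a member of $\mathcal B$.

The set $A^*$ has finite intersection with every member of $\mathcal I$. Hence it has address $\tau$ modulo the finite sets. Add it to $\mathcal A$, with $\sigma_{A^*}=\tau$. This completes the recursion.

Every set that is positive for the final family was positive when it was treated, so it contains a member. Every infinite set in the final ideal meets a member. Thus the final family is maximal. It refines $\mathcal B$, so it is infinite, and it is completely separable. ∎

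### Proof of Theorem C

By Proposition 4, it suffices to derive (R) from (a).

Let $\langle g_\alpha:\alpha<\lambda\rangle$ be unbounded and $\le^*$-increasing, with $\operatorname{cf}\lambda>\mathfrak b$. Replacing $g_\alpha(n)$ by $\max_{m\le n}(g_\alpha(m)+m)$, we may assume that each $g_\alpha$ is nondecreasing.

An unbounded family of nondecreasing functions is unbounded on every infinite set $X$. Indeed, if $g$ is nondecreasing and $g\le h$ at almost all points of $X$, then $g\le^*h\circ e_X$.

Using the sequence $\langle f_j:j<\mathfrak b\rangle$ from Section 3, put
$$T^j_\alpha=\{n:g_\alpha(n)\le f_j(n)\}.$$
For each $j<\mathfrak b$, the sequence $\langle T^j_\alpha:\alpha<\lambda\rangle$ is a chain.

Let $X_n$, for $n<\omega$, be infinite. For each pair $(j,n)$, the set $X_n\setminus T^j_\alpha$ is infinite for all sufficiently large $\alpha$. Since $\operatorname{cf}\lambda>\mathfrak b$, we can fix one $\alpha$ that works for all these pairs.

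For this $\alpha$ and each $n$, the set $X_n\cap T^j_\alpha$ is infinite for all sufficiently large $j$. Fix one $j$ that works for all $n$. Then $T^j_\alpha$ splits every $X_n$.

The union of these $\mathfrak b$ chains is therefore $(\omega,\omega)$-splitting. Since $\mathfrak b\le\mathfrak a$, Proposition 6 gives (R).

**Completely separable levels.** Assume (R). Carry out the construction of Section 2 with constant chains, taking every $\mathcal M_\xi$ completely separable.

Each $\mathcal I(\mathcal M_\xi)$-positive set then contains $\mathfrak c$ members of $\mathcal M_\xi$. This is standard: a positive set can be split into two positive sets, so Lemma 5 gives it $\mathfrak c$ almost disjoint positive subsets, and each of these contains a member.

Let $X\notin\mathcal I(\mathcal A_\gamma)$. By maximality, $X$ meets infinitely many members of $\mathcal A_\gamma$. Let $\xi<\mathfrak h$ be least such that infinitely many of these have stage at most $\xi$. Those of stage less than $\xi$ form an increasing union of finite sets, so there are only countably many of them.

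Removing finitely many of them from $X$ leaves an $\mathcal I(\mathcal M_\xi)$-positive set. This is because each member of $\mathcal M_\xi$ meets at most one member of $\mathcal A_\gamma$ of stage at most $\xi$. By Lemma 5, there is an $\mathcal I(\mathcal M_\xi)$-positive $Y\subseteq X$ that meets no member of $\mathcal A_\gamma$ of stage less than $\xi$.

By requirement (3), $Y$ almost contains some $M\in\mathcal M_\xi$ with $\lambda_M>\gamma$. In fact we can have $M\subseteq Y$: when assigning lengths, choose actual subsets for the positive sets, as each contains $\mathfrak c$ members.

The node of height $\gamma$ that precedes or equals $(M,\gamma)$ cannot have stage less than $\xi$, by the choice of $Y$. Its value is therefore $M$. So $M\in\mathcal A_\gamma$ and $M\subseteq X$, as required. ∎

## 5. Comparison with the pcf hypothesis

When $\aleph_1=\mathfrak a<\mathfrak s$, Shelah's hypothesis [16] requires the following guessing property; see also [12].

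> There are families $\mathcal P_\alpha$ $(\alpha<\mathfrak s)$, each consisting of fewer than $\mathfrak s$ countable sets, such that for club many $\delta<\mathfrak s$, every cofinal subset of $\delta$ of order type $\omega_1$ meets a member of $\bigcup_{\alpha<\delta}\mathcal P_\alpha$.

Two published constructions combine to give a model where this property fails and Theorem C applies.

From a supercompact cardinal, Hajnal, Juhász and Shelah [13] obtain a model of GCH with a stationary $E\subseteq\aleph_{\omega+1}$ and sets $L_\delta$, for $\delta\in E$. Each $L_\delta$ is cofinal in $\delta$ of order type $\omega_1$, and distinct ones have finite intersection. Over this model, use the ccc matrix iteration of Brendle and Fischer [7] to force
$$\mathfrak b=\mathfrak a=\aleph_1<\mathfrak s=\mathfrak c=\aleph_{\omega+1}.$$

*The guessing property fails.* Every countable set of ordinals is covered by a countable ground-model set. By CH in the ground model, it meets at most $\aleph_1$ of the $L_\delta$. So, given the families $\mathcal P_\alpha$, there is a club $D$ such that for $\delta\in D\cap E$, no member of $\bigcup_{\alpha<\delta}\mathcal P_\alpha$ meets $L_\delta$. The set $E$ remains stationary.

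*Condition* (b) *holds.* In the construction of [7], every real belongs to one of an increasing sequence of intermediate models $V_i$, for $i<\omega_1$. There is a mad family $\{A_i:i<\omega_1\}$ with $\langle A_k:k<i\rangle\in V_i$, such that $A_i$ meets every set in $V_i$ outside $\mathcal I(\{A_k:k<i\})$.

For infinite $i$, enumerate $i$ in $V_i$ as $\{k_n:n<\omega\}$. If $V_i\cap\omega^\omega$ were dominating, some $h\in V_i$ would make $\bigcup_n(A_{k_n}\setminus h(n))$ disjoint from $A_i$, which is impossible. Since $V_i\cap\omega^\omega$ is closed under maxima, it is not 2-dominating. Hence (b), and with it (R), holds in this model.

Whether (R) is a theorem of ZFC remains open. The results above place the following restrictions on a counterexample.

**Corollary 7.** *Suppose that* (R) *fails, for instance because there is no completely separable mad family. Then:*

1. *$\mathfrak a<\mathfrak s$.*
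2. *The length of every unbounded $\le^*$-increasing sequence in $\omega^\omega$ has cofinality $\mathfrak b$.*
3. *Either $\operatorname{cf}\mathfrak s=\mathfrak b$, or $\mathfrak s$ is regular and $\operatorname{cf}(\omega^\omega/\mathcal U)\ge\mathfrak s$ for every nonprincipal ultrafilter $\mathcal U$.*

*Proof.* Part 1 is the known case noted after Proposition 6. Part 2 follows from Theorem C(a) and the definition of $\mathfrak b$. Part 3 follows from Theorems B(2) and C(c). ∎
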